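\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\mtt}{m_{t\bar t}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}

\title{\bf Calibration-free tests of entanglement and Bell inequalities with LHC tops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive tests of entanglement and Bell inequalities for top pairs that assume only that the quarks have spin $1/2$ and that each one decays and is recorded independently of the other. For arbitrary unknown decay amplitudes, acceptances and resolutions, the canonical correlations $s_i$ between the two decays and the singular values $c_i$ of the spin correlation matrix of an unpolarised pair obey $s_1/c_1+s_2/c_2+s_3/c_3\leq 1$. This inequality is sharp. With suitable event weights it detects every unpolarised state that is entangled or violates a CHSH inequality. When only the acceptance is unknown, we recover the whole spin correlation matrix exactly, with a smaller variance than asymmetries and moments achieve for a perfect detector. Using published parton-level inputs, the calibration-free tests have statistical significances of $38\sigma$ (threshold) and $12\sigma$ (boosted) for entanglement in Run 2, and above $5\sigma$ for CHSH violation at the HL-LHC. Effects that couple the two decays do not cancel, and we bound their impact.
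\end{abstract}

\section{Introduction}

Entanglement and the violation of Bell inequalities are properties of a quantum state, but what an experiment records depends on the apparatus as much as on the state. An apparatus that is modelled incorrectly can make a separable state look entangled. The problem is acute at colliders, where a spin is measured by a weak decay, followed by radiation, hadronisation, detection and event selection.

Top pairs at the Large Hadron Collider (LHC) were proposed as a laboratory for entanglement and for the Clauser-Horne-Shimony-Holt (CHSH) inequality~\cite{CHSH} in Refs.~\cite{Afik,Fabbrichesi,Severi}. Aguilar-Saavedra and Casas~\cite{AC} raised the statistical sensitivity with a cut on the velocity $\beta$ of the pair and with asymmetries that directly measure the relevant sums of spin correlations. Later work has optimised the spin basis~\cite{Cheng}, added the lepton plus jets channel~\cite{semilep} and introduced classical shadows~\cite{Nguyen}. ATLAS and CMS have observed entanglement~\cite{ATLAS,CMS}.

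These tests take the response of the decay and of the detector as known, and systematic uncertainties have become the main obstacle near threshold. A recent projection including toponium finds a statistical significance of $9.1\sigma$ for CHSH violation, which a 5\% systematic uncertainty reduces to $1.8\sigma$~\cite{toponium}. The reliance on the Standard Model decay has also been criticised as a matter of principle~\cite{Bechtle}.

In this paper we remove the need to know the response to each quark. It is known in quantum information that a bound on the dimension can replace the calibration of a measurement~\cite{Liang,MG,Goh}. We need a version of this idea for continuous outcomes and arbitrary losses, which covers CHSH violation and is efficient enough for LHC samples. We make two improvements. The first is a set of tests, built from canonical correlations~\cite{Hotelling}, that are valid for any decay amplitudes, spin analysing powers, acceptances and resolutions acting separately on the two quarks. The second applies when the lepton directions are well measured and only the acceptance is unknown. It is an exact formula for the spin correlation matrix in terms of uncorrected data, which for CHSH violation needs $1.6$ times fewer events than the asymmetries of Ref.~\cite{AC}. Throughout, `CHSH violation' is a property of the spin state within quantum mechanics. We do not claim a test of local realism.

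In section~\ref{sec:cond} we prove the basic inequality and obtain the conditions for entanglement and CHSH violation. Section~\ref{sec:strat} turns them into observables and treats effects that couple the two decays. In section~\ref{sec:num} we evaluate the sensitivity from analytic formulae, and section~\ref{sec:disc} discusses the results. Two appendices contain the calculation of the variances and a comparison with earlier work.

\section{Conditions for entanglement and Bell inequalities}
\label{sec:cond}

The top polarisations are negligible in QCD production~\cite{Bernreuther}, so we begin with
\begin{equation}
\rho=\frac14\Big(1\otimes 1+\sum_{ij}C_{ij}\,\sigma_i\otimes\sigma_j\Big)
\label{rho}
\end{equation}
and restore them at the end of the section. Let $1\geq c_1\geq c_2\geq c_3\geq0$ be the singular values of $C$. The state is entangled if and only if~\cite{HH}
\begin{equation}
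E\equiv c_1+c_2+c_3-1>0\,,
\end{equation}
in which case its concurrence~\cite{Wootters} is $E/2$. It violates a CHSH inequality if and only if $c_1^2+c_2^2>1$~\cite{HHH}, for which it is sufficient that
\begin{equation}
B\equiv c_1+c_2-\sqrt2>0\,.
\end{equation}
The quantities $E$ and $B$ are the indicators of Ref.~\cite{AC}, evaluated in the basis where $C$ is diagonal.

Denote by $x$ whatever is recorded about the top decay, and by $y$ the record of the antitop decay. We call the response \emph{local} if the selected events are distributed as
\begin{equation}
dP\propto\Tr\big[\rho\;\Gamma(x)\otimes\Gamma'(y)\big]\,dx\,dy\,,
\label{local}
\end{equation}
with integrable positive semidefinite $2\times2$ matrices $\Gamma,\Gamma'$. Discrete records are allowed. For narrow quarks of given momenta, (\ref{local}) holds whenever the cuts, efficiencies and smearings act on each decay separately, since $\Gamma$ is then the decay density matrix folded with a non-negative function. We assume nothing else about $\Gamma$ and $\Gamma'$. In particular, they need not be rotationally covariant, and the probability of losing an event may depend on the spins.

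Writing $\Gamma=\frac12(\Tr\Gamma)(1+n\cdot\sigma)$, and likewise for $\Gamma'$, we have
\begin{equation}
dP=\frac1Z\,\big[1+n(x)\cdot C\,n'(y)\big]\,d\mu(x)\,d\mu'(y)\,,\qquad |n|,|n'|\leq1\,.
\label{model}
\end{equation}
Here $\mu,\mu'$ are probability measures and $Z$ is the normalisation. Both the measures and the vectors $n,n'$ are unknown. Averages with respect to $P$ are written $\av{\cdot}$.

Now take any three bounded functions $f=(f_1,f_2,f_3)$ of $x$ and any three $g=(g_1,g_2,g_3)$ of $y$, with non-singular covariance matrices $V_f,V_g$. The canonical correlations $s_1\geq s_2\geq s_3$ are the singular values of
\begin{equation}
S=V_f^{-1/2}\,\Cov(f,g)\,V_g^{-1/2}\,.
\label{S}
\end{equation}
They are computed from the selected events alone. Our main result is that, \emph{for every local response and every choice of $f$ and $g$,}
\begin{equation}
\frac{s_1}{c_1}+\frac{s_2}{c_2}+\frac{s_3}{c_3}\leq1\,.
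\label{main}
\end{equation}
If some $c_i$ vanishes, so does $s_i$, and that term is omitted.

The proof has three steps. We may assume $c_1<1$, since the case $c_1=1$ follows by rescaling $C$ and taking a limit. Let $m=\int n\,d\mu$ and $m'=\int n'\,d\mu'$. We may also assume $|m|,|m'|<1$, because otherwise $n$ or $n'$ is constant and $S=0$.

\medskip
The first step separates the response from the state. Introduce the four-vectors $e=(1,n)$ and $\bar e=(1,m)$, their primed counterparts, and the $4\times4$ matrix $R=\diag(1,C)$. Then $Z=\bar e^TR\,\bar e'$, and the marginal distribution of $x$ is $u\,d\mu$, with $u=e^TR\,\bar e'/Z>0$. We write $\xi^2=\xi_0^2-|\vec\xi\,|^2$ for the Minkowski square, and define
\begin{equation}
\Pi=\{\xi:\ \xi^TR\,\bar e'=0\}\,,\qquad \|\xi\|^2=-\xi^2/\bar e^2\,.
\end{equation}
Vectors in $\Pi$ have $\xi_0=-\vec\xi\cdot Cm'$ and are therefore spacelike, so $\|\cdot\|$ is a Euclidean norm on this three-dimensional space. The vector
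\begin{equation}
\chi(x)=e(x)/u(x)-\bar e
\end{equation}
lies in $\Pi$ and has $\av{\chi}=0$. Hence $\av{e^2/u^2}=\bar e^2+\av{\chi^2}$, and since $e^2\geq0$,
\begin{equation}
\av{\|\chi\|^2}\leq1\,,\qquad\text{with equality if }|n|=1\,.
\label{GM}
\end{equation}
This is a form of the Gill-Massar inequality~\cite{GM}. We define $u'$, $\Pi'$ and $\chi'$ in the same way for the antitop.

The density of $P$ with respect to the product of its marginals is
\begin{equation}
\frac{e^TR\,e'}{Zuu'}=\frac{(\bar e+\chi)^TR\,(\bar e'+\chi')}{Z}=1+\frac{\chi^TR\,\chi'}{Z}\,.
\end{equation}
Consequently, for any functions $F(x)$ and $G(y)$,
\begin{equation}
\Cov(F,G)=\av{F\chi}^TR\,\av{G\chi'}/Z\,.
\label{cov}
\end{equation}
Choose orthonormal bases of $\Pi$ and $\Pi'$, and let $T$ be the $3\times3$ matrix of the bilinear form $\xi^TR\,\xi'/Z$ in these bases. Replace $f$ by the orthonormal functions $V_f^{-1/2}(f-\av f)$, and likewise $g$. With $A_{ka}=\av{f_k\chi_a}$ and $A'_{ka}=\av{g_k\chi'_a}$, Eqs.~(\ref{GM}), (\ref{cov}) and Bessel's inequality give
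\begin{equation}
S=A\,T A'^{\,T}\,,\qquad \Tr A^TA\leq1\,,\qquad \Tr A'^{\,T}A'\leq1\,.
\label{ATA}
\end{equation}

\medskip
The second step controls the losses. The matrix $T$ depends on the response only through $m$ and $m'$, and we show that its singular values always satisfy
\begin{equation}
t_i\leq c_i\,,\qquad i=1,2,3\,.
\label{tc}
\end{equation}
Separate orthogonal transformations of $n$ and $n'$ bring $C$ to the form $\diag(c_1,c_2,c_3)$. Take $\xi\in\Pi$ with $\|\xi\|=1$, and let $d=\vec\xi-\xi_0m$. The linear map $\xi\mapsto d$ is invertible because $\bar e\notin\Pi$. The straight line through $m$ with direction $d$ meets the unit sphere at two points $n_\pm$, and $m=\lambda_+n_++\lambda_-n_-$ with $\lambda_\pm>0$ and $\lambda_++\lambda_-=1$. We repeat the construction for a unit vector $\xi'\in\Pi'$.

Consider the auxiliary response with two outcomes per side, given by the vectors $n_\pm,n'_\pm$ with weights $\lambda_\pm,\lambda'_\pm$. Its probabilities are
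\begin{equation}
P_{ab}=\lambda_a\lambda'_bK_{ab}/Z\,,\qquad K_{ab}=1+n_a\cdot Cn'_b\,,\qquad a,b=\pm\,.
\end{equation}
It has the same $m,m'$ as the true response, and thus the same $Z$, $\Pi$, $\Pi'$ and $T$. Its vector $\chi$ lies both in $\Pi$ and in the plane spanned by $\bar e$ and $\xi$, so $\chi=\phi\,\xi$ for a two-valued variable $\phi$. This variable has zero mean and, by (\ref{GM}), unit variance. Similarly $\chi'=\phi'\xi'$. Eq.~(\ref{cov}) then shows that $\xi^TR\,\xi'/Z=\Cov(\phi,\phi')$, which up to a sign is the correlation coefficient of the $2\times2$ table:
\begin{equation}
\frac{|\xi^TR\,\xi'|}{Z}=\frac{|P_{++}P_{--}-P_{+-}P_{-+}|}{\big[\prod_a(P_{a+}+P_{a-})\prod_b(P_{+b}+P_{-b})\big]^{1/2}}\,.
\end{equation}
By the Cauchy-Schwarz inequality, each of the two products in the denominator is at least $(\sqrt{P_{++}P_{--}}+\sqrt{P_{+-}P_{-+}})^2$. This gives the classical bound by Yule's coefficient~\cite{Yule}, from which the weights drop out,
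\begin{equation}
\frac{|\xi^TR\,\xi'|}{Z}\leq\frac{|\sqrt\Omega-1|}{\sqrt\Omega+1}\,,\qquad \Omega=\frac{K_{++}K_{--}}{K_{+-}K_{-+}}\,.
\label{yule}
\end{equation}

Now fix $i$ and restrict $\xi$ to the subspace of codimension $i-1$ where $d_j=0$ for $j<i$. Write $n_\pm=z\pm v$. Then $v$ is parallel to $d$, $v\cdot z=0$ and $|v|^2+|z|^2=1$, so that
\begin{align}
|C(v\pm c_iz)|^2&=c_i^2\sum_{j<i}c_j^2z_j^2+\sum_{j\geq i}c_j^2(v_j\pm c_iz_j)^2\notag\\
&\leq c_i^2\Big(\sum_{j<i}z_j^2+|v|^2+c_i^2\sum_{j\geq i}z_j^2\Big)\leq c_i^2\,.
\end{align}
It follows that $|v\cdot Cn'|\leq c_i(1+z\cdot Cn')$ for every unit vector $n'$. Both ratios $K_{+b}/K_{-b}$ therefore lie between $1/L$ and $L$, with $L=(1+c_i)/(1-c_i)$, and so does $\sqrt\Omega$. By (\ref{yule}), $|\xi^TR\,\xi'|/Z\leq c_i$ for all unit $\xi$ in this subspace and all unit $\xi'$. The min-max characterisation of singular values yields (\ref{tc}).

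\medskip
The last step uses the Gel'fand-Naimark inequality (Ref.~\cite{Bhatia}, Theorem III.4.5). For square matrices $X,Y$, with singular values $\tau_i$ in decreasing order, and any set $I$ of $k$ indices,
\begin{equation}
\prod_{i\in I}\tau_i(XY)\leq\prod_{j=1}^k\tau_j(X)\prod_{i\in I}\tau_i(Y)\,.
\end{equation}
Applying it twice to (\ref{ATA}), and using (\ref{tc}),
\begin{equation}
\prod_{i\in I}s_i\leq\prod_{j=1}^k\tau_j(A)\,\tau_j(A')\prod_{i\in I}c_i\,.
\end{equation}
In particular $s_i=0$ if $c_i=0$. For each $k$, the product of the $k$ largest ratios $s_i/c_i$ is thus at most the product of the $k$ largest numbers $\tau_j(A)\tau_j(A')$. Such inequalities between products imply the corresponding one between sums (weak log-majorisation implies weak majorisation~\cite{Bhatia}). Hence
\begin{equation}
\sum_i\frac{s_i}{c_i}\leq\sum_j\tau_j(A)\,\tau_j(A')\leq\big(\Tr A^TA\;\Tr A'^{\,T}A'\big)^{1/2}\leq1\,,
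\end{equation}
which completes the proof of (\ref{main}).

\medskip
There is no further constraint on the $s_i$. If $\mu=\mu'$ has zero mean and $\int nn^Td\mu=\diag(\eta_1,\eta_2,\eta_3)$ in the principal axes of $C$, the choice $f=n$, $g=n'$ gives
\begin{equation}
S=\diag(\eta_1c_1,\eta_2c_2,\eta_3c_3)\,.
\label{eta}
\end{equation}
Any $\eta_i\geq0$ with $\sum\eta_i\leq1$ are obtained by placing weight $\eta_i/2$ at both ends of the $i$-th axis and the rest at $n=0$. (If $\eta_i=0$, take independent coin tosses for $f_i$ and $g_i$.) Thus every triple allowed by (\ref{main}) occurs for some response.

Let us now extract the criteria. The Cauchy-Schwarz inequality gives $(\sum\sqrt{s_i})^2\leq(\sum s_i/c_i)(\sum c_i)$, and therefore
\begin{equation}
\cE\equiv\big(\sqrt{s_1}+\sqrt{s_2}+\sqrt{s_3}\big)^2-1\ \leq\ E\,.
\label{calE}
\end{equation}
A positive $\cE$ proves entanglement, with concurrence at least $\cE/2$.\footnote{If $\cE>1/2$ the state is also steerable. Local rotations bring an entangled state (\ref{rho}) to $C=-\diag(c_1,c_2,c_3)$, and averaging over common rotations gives a Werner state of visibility $(1+E)/3>1/2$, which is steerable~\cite{Wiseman}. Neither operation can create steerability.}

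For the CHSH inequalities, set $s_{23}=s_2+s_3$. Since $c_3\leq c_2$, Eq.~(\ref{main}) implies $s_1/c_1+s_{23}/c_2\leq1$. H\"older's inequality then gives $c_1^2+c_2^2\geq(s_1^{2/3}+s_{23}^{2/3})^3$. If $s_1\leq s_{23}$, the ordering $c_1\geq c_2$ gives more:
\begin{equation}
1\geq\frac{s_1+s_{23}}{2}\Big(\frac1{c_1}+\frac1{c_2}\Big)\geq\frac{2(s_1+s_{23})}{c_1+c_2}\,.
\label{cheb}
\end{equation}
Altogether,
\begin{equation}
\sqrt{c_1^2+c_2^2}\ \geq\ H\equiv
\begin{cases}
\sqrt2\,(s_1+s_2+s_3)\,, & s_1\leq s_{23}\,,\\[1mm]
\big(s_1^{2/3}+s_{23}^{2/3}\big)^{3/2}\,, & s_1\geq s_{23}\,,
\end{cases}
\label{H}
\end{equation}
and $H>1$ proves CHSH violation. The first case is the one that occurs in section~\ref{sec:num}. There, (\ref{cheb}) reads
\begin{equation}
\cB\equiv2(s_1+s_2+s_3)-\sqrt2\ \leq\ B\qquad(s_1\leq s_2+s_3)\,.
\label{calB}
\end{equation}

No criterion based on the $s_i$ can be stronger than $\cE>0$ and $H>1$. If $\cE\leq0$, the values $c_i=\sqrt{s_i}\sum_j\sqrt{s_j}$ satisfy (\ref{main}) and belong to a separable state. If $H\leq1$, take $c_1=c_2=c_3=\sum s_i$ in the first case of (\ref{H}), and $c_1=(s_1H^2)^{1/3}$, $c_2=c_3=(s_{23}H^2)^{1/3}$ in the second. These values satisfy (\ref{main}) with $c_1^2+c_2^2=H^2$. They define a valid state with $C=-\diag(c_1,c_2,c_2)$, because its eigenvalues $(1+c_1\pm2c_2)/4$ and $(1-c_1)/4$ are non-negative.

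Finally, we allow for polarisations. Any two-qubit state of full rank is proportional to $(M\otimes M')\rho_0(M\otimes M')^\dagger$, with $M,M'$ invertible and $\rho_0$ of the form (\ref{rho})~\cite{Verstraete}. The replacement $\Gamma\to M^\dagger\Gamma M$, and its primed analogue, absorb these filters in the response, so (\ref{main}) holds with the $c_i$ of $\rho_0$. Filters preserve separability, and separable states of full rank are dense among separable states. Hence $\cE>0$ proves entanglement for arbitrary polarisations. The condition $H>1$ proves CHSH violation by $\rho_0$, that is, by $\rho$ after local filtering~\cite{Gisin}.

\section{Experimental strategy}
\label{sec:strat}

Any choice of $f$ and $g$ gives a valid test, so the Standard Model can be used to make a good choice without becoming an assumption. Let $p$ be the direction of the $\ell^+$ in the top rest frame, and $q$ the opposite of the $\ell^-$ direction in the antitop rest frame. At tree level the top decay matrix is proportional to $1+p\cdot\sigma$, whatever the other decay variables are~\cite{JK}. A perfect detector therefore has $n=p$, $n'=q$ and uniform $\mu,\mu'$, and we take $f=p$, $g=q$. Events may in addition be given any fixed, bounded, non-negative weight of the form $w(x)w'(y)$, since this only redefines $\Gamma$ and $\Gamma'$.

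\subsection{Observables for entanglement}

One computes the three covariance matrices of the measured $p$ and $q$, forms (\ref{S}) and evaluates $\cE$. There is no need to find the principal axes of $C$. For a perfect detector $\eta_i=1/3$ in (\ref{eta}), and
\begin{equation}
\cE=\frac13\Big(\sum_i\sqrt{c_i}\Big)^2-1=E-\frac13\sum_{i<j}\big(\sqrt{c_i}-\sqrt{c_j}\big)^2\,.
\end{equation}
The loss with respect to $E$ is of second order in the anisotropy of the state, and it can be removed with weights. Indeed, mixtures of the three densities proportional to $p_i^{2k}$, with $k$ large, realise any positive $\eta_i$ that add up to one. The choice $\eta_i\propto c_i$ gives $\cE=E$, so every entangled state (\ref{rho}) is detected.

A simple example shows what is gained. Take the separable state $C=\diag(1,0,0)$, with unnoticed efficiencies proportional to $1+p_1^2$ and $1+q_1^2$, so that $\eta_1=2/5$. The usual determination of $E$ from the mean opening angle returns $9\av{p\cdot q}-1=0.44$, a false signal. The same data give $s=(2/5,0,0)$ and $\cE=-0.6$.

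\subsection{Observables for CHSH inequalities}

Here the weights are more important, because the smallest correlation $c_3$ dilutes the sum in (\ref{calB}). In the limit $\eta\to(c_1^2,c_2^2,0)/(c_1^2+c_2^2)$, Eqs.~(\ref{eta}) and (\ref{H}) give $H\to(c_1^2+c_2^2)^{1/2}$. Thus every CHSH-violating state (\ref{rho}) is detected as well. Since very narrow weights waste events, in practice we use
\begin{equation}
W=(1-p_3^2)^2(1-q_3^2)^2\,.
\label{W}
\end{equation}
The third axis is that of the smallest expected correlation, which is the beam axis near threshold and close to the helicity axis in the boosted region. A wrong choice of axis reduces the sensitivity but does not invalidate the test. For a perfect detector (\ref{W}) gives $\eta=(3,3,1)/7$, and
\begin{equation}
\cB=\frac27\,(3c_1+3c_2+c_3)-\sqrt2\,.
\end{equation}

\subsection{Spin correlations with unknown acceptance}
\label{sec:acc}

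Suppose now that the pair is unpolarised and that $n=p$, $n'=q$ can be trusted, but the efficiency is an unknown product $\varepsilon(p)\varepsilon'(q)$. It may vanish on part of each sphere, as long as neither accepted region lies within a closed hemisphere. Then the bounds can be replaced by an equality.

First, find the vectors $a,b$ that minimise $\av{\exp(a\cdot p+b\cdot q)}$. This function is strictly convex and, by the hemisphere condition, it grows without bound in all directions, so it has a unique minimum. Give each event the weight $\exp(a\cdot p+b\cdot q)$. The weighted distribution still has the form (\ref{model}), and the stationarity conditions say that $\av p_w=\av q_w=0$. With $Q=\int pp^Td\mu$ and $Q'=\int qq^Td\mu'$, these conditions read
\begin{equation}
m+Q\,Cm'=0\,,\qquad m'+Q'C^Tm=0\,.
\end{equation}
The matrices $Q,Q'$ are positive definite with unit trace, so their norms are below one, and the only solution is $m=m'=0$. Centring the observed directions has therefore centred the unknown acceptance. It follows that the marginals are $\mu$ and $\mu'$, and that $\av{pq^T}_w=Q\,C\,Q'$. We conclude that
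\begin{equation}
C=\av{pp^T}_w^{-1}\,\av{pq^T}_w\,\av{qq^T}_w^{-1}
\label{self}
\end{equation}
for every such acceptance, with all averages taken over the selected events.

Moreover, $(1+p\cdot\tilde Cq)\,d\mu\,d\mu'$ is now normalised for every trial matrix $\tilde C$ of norm at most one. By Gibbs' inequality, the log-likelihood
\begin{equation}
\av{\ln(1+p\cdot\tilde Cq)}_w\,,
\label{lik}
\end{equation}
which contains no acceptance correction, has its unique maximum at $\tilde C=C$. We show in appendix~\ref{app:var} that, when the acceptance happens to be uniform, (\ref{self}) is at least as precise as the usual moment estimator $9\av{pq^T}$ for sums of principal correlations. We also show that (\ref{lik}) then attains the Cram\'er-Rao bound of an experiment in which the acceptance is known.

\subsection{Departures from a local response}
\label{sec:dep}

Some effects violate (\ref{local}). They include backgrounds, cuts that involve both decays, wrong assignments of jets, and the joint reconstruction of two neutrinos. Suppose that the actual distribution differs from \emph{some} distribution of the form (\ref{model}) by a factor between $1-\delta$ and $1+\delta$, and let $\tilde s_i$ be its canonical correlations. Then
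\begin{equation}
s_i\geq\frac{\tilde s_i-\delta}{1-\delta\,\tilde s_i}\,.
\label{robust}
\end{equation}
To see this, let $F$ and $G$ run over linear combinations of the $f_k$ and the $g_k$. The numbers $(1+s_i)/(1-s_i)$ are the three largest min-max values of the quotient $\Var(F+G)/\Var(F-G)$. A variance is the minimum over constants of a mean squared deviation, so it changes by a factor between $1-\delta$ and $1+\delta$. The quotient and its min-max values then grow at most by $(1+\delta)/(1-\delta)$, which is equivalent to (\ref{robust}). The tests remain valid if the right-hand side of (\ref{robust}), or zero when it is negative, is used in place of $s_i$.

A related effect is the dependence of the response on the production kinematics, which is common to both decays. Write each of $\rho$, $\Gamma$ and $\Gamma'$ as its mean over a kinematic bin plus a fluctuation. When (\ref{local}) is averaged over the bin, the terms with a single fluctuation vanish. For a smooth dependence, the departure from a local response is thus of second order in the bin size. The tests apply to the mean state of the bin. By convexity, a positive result implies that the state at some kinematic point is entangled, or violates a CHSH inequality.

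The data also provide a check. By (\ref{cov}), the covariance matrix between any number of functions of $x$ and of $y$ has rank at most three. A non-zero fourth canonical correlation would show that (\ref{local}) fails, although its absence does not prove that (\ref{local}) holds.

\section{Numerical results}
\label{sec:num}

We have not performed any simulation. We insert the parton-level spin correlations and dilepton event yields of Ref.~\cite{AC} in the large-sample variances derived in appendix~\ref{app:var}. The inputs are collected in Table~\ref{tab:in}. As in that reference, the efficiency is taken to be uniform, the directions exactly measured, and only statistical errors are included. The comparison therefore shows how much sensitivity is lost by not relying on knowledge of the detector. All methods are evaluated on the same events and in the principal axes of $C$, the basis advocated in Ref.~\cite{Cheng}. The significance is the expected value of an indicator divided by its standard deviation.

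\begin{table}[htb]
\centering\small
\begin{tabular}{llcrr}
 & Selection & $(c_1,c_2,c_3)$ & $L$ (fb$^{-1}$) & $N$\\ \hline
Entanglement, threshold & $\mtt\leq390$, $\beta\leq0.9$ & $(0.632,0.632,0.415)$ & 139 & 83000\\
Entanglement, boosted & $\mtt\geq800$, $|\cos\theta|\leq0.6$ & $(0.738,0.520,0.412)$ & 139 & 9400\\
CHSH, threshold & $\mtt\leq353$, $\beta\leq0.8$ & $(0.767,0.767,0.602)$ & 3000 & 117000\\
CHSH, boosted & $\mtt\geq1000$, $|\cos\theta|\leq0.2$ & $(0.880,0.760,0.653)$ & 3000 & 15000\\ \hline
\end{tabular}
\caption{Inputs obtained from Tables 1, 2, 4 and 5 of Ref.~\cite{AC}. The invariant mass is in GeV, and $\theta$ is the scattering angle in the $t\bar t$ frame. The $c_i$ are the singular values of $C$ in the beamline basis at threshold and in the helicity basis in the boosted region.}
\label{tab:in}
\end{table}

We compare with two calibrated methods: the counting asymmetries of Ref.~\cite{AC}, and the moments $9\av{p_iq_i}$, to which classical shadows~\cite{Nguyen} reduce for spin $1/2$. Our analytic errors for the asymmetries agree within 10\% with those that Ref.~\cite{AC} obtained from pseudo-experiments, namely $0.019$, $0.056$, $0.013$ and $0.036$.

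\subsection{Observation of entanglement}

\begin{table}[htb]
\centering\small
\begin{tabular}{llcc}
Method & Must be known & Threshold & Boosted\\ \hline
Asymmetries & full response & $0.679\pm0.0200$ ($34.0\sigma$) & $0.670\pm0.0594$ ($11.3\sigma$)\\
Moments & full response & $0.679\pm0.0171$ ($39.8\sigma$) & $0.670\pm0.0508$ ($13.2\sigma$)\\
Eq.~(\ref{self}) & $n=p$, $n'=q$ & $0.679\pm0.0170$ ($39.8\sigma$) & $0.670\pm0.0506$ ($13.2\sigma$)\\
$\cE$, Eq.~(\ref{calE}) & locality only & $0.664\pm0.0174$ ($38.2\sigma$) & $0.646\pm0.0520$ ($12.4\sigma$)\\ \hline
\end{tabular}
\caption{Expected values and statistical errors of $E$ (first three rows) and of its lower bound $\cE$, without weights, for $139~\text{fb}^{-1}$.}
\label{tab:E}
\end{table}

The results are given in Table~\ref{tab:E}. The indicator $\cE$ is about 10\% more significant than the asymmetries, although it assumes much less, and it is only 4--6\% below the moments. At threshold it also exceeds the steering bound $1/2$ by $9\sigma$. Using (\ref{robust}), its central value remains positive in both regions under an arbitrary non-local distortion with $\delta=7\%$.

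The test also applies to the lepton plus jets channel, with no calibration of the hadronic polarimeter. If the latter has the expected analysing power $0.64$~\cite{Tweedie}, each $s_i$ is reduced by that factor. The last selection in Table~\ref{tab:in} then gives $\cE=0.46$, and about 3000 events are enough for $5\sigma$. The value $0.64$ enters this forecast but not the test.

\subsection{Observation of CHSH violation}

\begin{table}[htb]
\centering\small
\begin{tabular}{llcc}
Method & Must be known & Threshold & Boosted\\ \hline
Asymmetries & full response & $0.120\pm0.0142$ ($8.4\sigma$) & $0.226\pm0.0394$ ($5.7\sigma$)\\
Moments & full response & $0.120\pm0.0116$ ($10.4\sigma$) & $0.226\pm0.0319$ ($7.1\sigma$)\\
Eq.~(\ref{self}) & $n=p$, $n'=q$ & $0.120\pm0.0112$ ($10.7\sigma$) & $0.226\pm0.0308$ ($7.3\sigma$)\\
$\cB$, Eq.~(\ref{calB}) & locality only & $0.073\pm0.0120$ ($6.1\sigma$) & $0.178\pm0.0327$ ($5.4\sigma$)\\ \hline
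\end{tabular}
\caption{Expected values and statistical errors of $B$ (first three rows) and of its lower bound $\cB$, with the weight (\ref{W}), for $3000~\text{fb}^{-1}$.}
\label{tab:B}
\end{table}

With the weight (\ref{W}), the canonical correlations are $(0.329,0.329,0.086)$ at threshold and $(0.377,0.326,0.093)$ in the boosted region. Both satisfy $s_1\leq s_2+s_3$. Table~\ref{tab:B} shows that (\ref{self}) improves on the asymmetries by a factor of $1.27$--$1.28$, equivalent to $1.6$ times more luminosity, without any acceptance correction. Giving up all knowledge of the response has a visible cost here, but $\cB$ still exceeds $5\sigma$ in both regions. Its central value remains positive for $\delta=1\%$ at threshold and for $\delta=3\%$ in the boosted region.

The cut $\mtt\leq353$ GeV is probably too tight for the experimental resolution~\cite{toponium}. With toponium included, the looser selection $\mtt\leq360$ GeV, $\beta\leq0.9$ has $c=(0.779,0.779,0.613)$~\cite{toponium}, which gives the larger value $\cB=0.096$.

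\section{Discussion}
\label{sec:disc}

We have shown that entanglement and CHSH violation in top pairs can be established without a model of the individual decays or of their detection. Inequality (\ref{main}) describes exactly which canonical correlations a given state can produce. Anomalous $tWb$ couplings, radiation within each decay, energy scales and single-particle efficiencies may weaken the signal, but they cannot create one as long as they act on each decay separately. When only the acceptance is in doubt, Eqs.~(\ref{self}) and (\ref{lik}) determine $C$ itself. The derivation of (\ref{main}) applies equally to pairs of tau leptons or of spin-$1/2$ hyperons.

The hypothesis (\ref{local}) is essential. If the two responses could share an unrestricted classical variable, any joint distribution could be reproduced without entanglement. This is why our result does not contradict the hidden-variable constructions discussed in Ref.~\cite{Bechtle}. For the same reason, the tests do not eliminate all systematic uncertainties. In the dilepton channel the rest frames are reconstructed from both decays, and the resulting distortion may well exceed the values of $\delta$ quoted above unless it is corrected with a simulation. Boosted lepton plus jets events look more favourable, since each quark can be reconstructed from its own decay products. Finding the residual $\delta$, the binning required and the share of the present uncertainties that is local needs a detector study, which we have not carried out.

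\appendix
\section{Statistical uncertainties}
\label{app:var}

We take $N$ independent events with density $(1+\sum c_ip_iq_i)/(4\pi)^2$ and work at leading order in $1/N$. Each estimator is a smooth function of sample averages, so its fluctuation is the sample average of a function $\psi$ with zero mean, and its variance is $\av{\psi^2}/N$. We use $\av{p_i^2}=1/3$ and $\av{p_i^2p_j^2}=(1+2\delta_{ij})/15$. For functions $F(p)$, $G(q)$ of the squared components,
\begin{equation}
\av{FG}=\av F\av G\,,\qquad \av{p_iq_iFG}=c_i\av{p_i^2F}\av{q_i^2G}\,.
\label{rules}
\end{equation}

The forward-backward asymmetry in $p\cdot q$ equals $\sum c_i/6$, and the azimuthal asymmetry equals $\pi(c_1+c_2)/16$~\cite{AC}. Their binomial errors give
\begin{equation}
N\Var E=36-\Big(\sum_ic_i\Big)^2\,,\qquad N\Var B=(16/\pi)^2-(c_1+c_2)^2\,.
\end{equation}

For the other methods, consider a combination $\sum k_iC_{ii}$ and define $l_i=k_ic_i$,
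\begin{equation}
U=9\sum_ik_ip_iq_i-\sum_il_i\,,\qquad V(p)=3\sum_il_ip_i^2-\sum_il_i\,.
\end{equation}
From (\ref{rules}), $\av{V(p)V(q)}=0$ and
\begin{equation}
\av{U^2}=9\sum_ik_i^2-\Big(\sum_il_i\Big)^2\,,\qquad \av{UV}=\av{V^2}=\frac25\sum_{i<j}(l_i-l_j)^2\,.
\end{equation}
Linearising the three estimators gives $\psi=U-\kappa\,[V(p)+V(q)]$, with $\kappa=0$ for the moments, $\kappa=1$ for (\ref{self}) and $\kappa=1/2$ for $3S$. The fitted vectors $a,b$ of section~\ref{sec:acc} do not contribute. They are of order $N^{-1/2}$ and multiply averages that are odd under $(p,q)\to(-p,-q)$, so their effect is of order $1/N$. The subtraction of the means in (\ref{S}) is also of order $1/N$. Hence
\begin{equation}
\av{\psi^2}=9\sum_ik_i^2-\Big(\sum_il_i\Big)^2-\frac45\,\kappa(2-\kappa)\sum_{i<j}(l_i-l_j)^2\,.
\label{var}
\end{equation}
The variance of (\ref{self}) is therefore smaller than that of the moments unless all $l_i$ are equal, in which case they coincide. For $E$ one has $k=(1,1,1)$, and for $B$, $k=(1,1,0)$.

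The score $pq^T/(1+p\cdot Cq)$ is even under the same reflection. For $c_1<1$, the maximum of (\ref{lik}) thus differs only at order $1/N$ from the ordinary maximum-likelihood estimator, which is asymptotically efficient.

A smooth symmetric function of the $s_i$ is a smooth function of $S$ when $s_3>0$, even if some $s_i$ coincide. Around a positive diagonal $S$, its first variation involves only the diagonal entries. The bias of $\cE$ and $\cB$ is then of order $1/N$, so the problem of selecting the largest eigenvalues noted in Ref.~\cite{Severi} does not arise. The Gaussian approximation requires $s_3\gg N^{-1/2}$, which holds for all samples in Table~\ref{tab:in}. For $\cE$ we insert $\kappa=1/2$ and $k_i=\sum_j\sqrt{c_j}/(3\sqrt{c_i})$ in (\ref{var}), obtaining
\begin{equation}
N\Var\cE=(1+\cE)\Big[3\sum_i\frac1{c_i}-\frac35\sum_ic_i-\frac25(1+\cE)\Big]\,.
\end{equation}

For $\cB$ with the weight (\ref{W}), the linearisation gives
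\begin{equation}
\psi=\frac{2W}{\av W}\sum_i\Big[\frac{p_iq_i}{\eta_i}-\frac{c_i}{2}\,(p_i^2+q_i^2)\Big]\,,\qquad \frac{\av{W^2}}{\av W^2}=\frac{100}{49}\,.
\end{equation}
The averages $\gamma_i$ of $p_i^2$ and $J_{ij}$ of $p_i^2p_j^2$, for a density proportional to $(1-p_3^2)^4$, are
\begin{equation}
\gamma=\frac1{11}(5,5,1)\,,\qquad J=\frac1{143}\begin{pmatrix}45&15&5\\15&45&5\\5&5&3\end{pmatrix}.
\end{equation}
With $r_i=\gamma_i/\eta_i$, Eq.~(\ref{rules}) yields
\begin{equation}
N\Var\cB=\frac{400}{49}\Big[\sum_ir_i^2+\sum_{ij}\Big(\frac12-2r_i\Big)c_iJ_{ij}c_j+\frac12\Big(\sum_i\gamma_ic_i\Big)^2\Big]\,.
\end{equation}
This equals $16.8$ at threshold and $16.0$ in the boosted region.

\section{Comparison with previous work}

The closest antecedent of (\ref{calE}) is due to Moroder and Gittsovich~\cite{MG}. For two uncharacterised two-outcome measurements on each qubit, with vanishing marginals, they proved that $\sqrt{\lambda_1}+\sqrt{\lambda_2}>\sqrt2$ implies entanglement, where $\lambda_i$ are the singular values of the $2\times2$ matrix of correlators. They also gave determinant criteria for more settings. Their square-root condition is a special case of (\ref{calE}): if the setting is chosen at random and included in the record, one obtains $s=(\lambda_1/2,\lambda_2/2,0)$. Inequality (\ref{main}) allows for arbitrary outcomes, marginals and spin-dependent losses, gives the attainable region for each state, and covers CHSH violation. Other dimension-dependent bounds on entanglement were found in Refs.~\cite{Liang,Goh}, the second of which studies losses numerically.

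The weaker, state-independent bound $s_1+s_2+s_3\leq1$ is essentially a consequence of the Gill-Massar inequality~\cite{GM}. Related bounds on the outcomes of local qubit measurements have been used in Ref.~\cite{Rout} to certify the measurements themselves. The case $i=1$ of (\ref{tc}) is an instance of the classical control of correlations by cross ratios~\cite{Yule,Hopf}. The cases $i=2,3$ are needed to obtain (\ref{main}), and depend on the geometry of the Bloch ball.

The exponential weights of section~\ref{sec:acc} are a standard device for matching means~\cite{Hainmueller}, and it is well known in statistics that odds ratios are insensitive to factorised selection effects~\cite{Chen}. What we add is that, for the distribution (\ref{model}), centring the data also centres the acceptance, which leads to the closed form (\ref{self}).

In collider physics, Ref.~\cite{Nguyen} checks an assumed measurement model through the vanishing of higher spherical harmonics. The rank condition in section~\ref{sec:dep} is the analogue for an unknown response. Ref.~\cite{perevent} treats acceptance and efficiency effects in a neural-network fit, but not smearing. Ref.~\cite{Pei} studies how to avoid the spin analysing powers in $\Lambda\bar\Lambda$ production. The additional assumptions under which decay correlations can exclude classical models, which is a different question from ours, are examined in Refs.~\cite{ACM,Fucci}.

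\end{document}
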